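\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{On equidistant families of finite vector spaces\\ and a conjecture of Deza}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families with prescribed intersections link extremal set theory with designs and codes. This paper concerns such families in vector spaces over the finite field $\F_q$. A family of $k$-dimensional subspaces is called equidistant if any two of its members meet in the same dimension $t\geq 1$, and it is called a sunflower if any two of them meet in the same subspace. By a theorem of Deza, an equidistant family that is not a sunflower has fewer than $\big(\frac{q^k-1}{q-1}\big)^2$ members. A conjecture attributed to Deza puts the true bound at $\frac{q^{k+1}-1}{q-1}$, and an exception is known for $q=2$, $k=3$. We show that the conjectured order of magnitude is wrong over every finite field. Firstly, for $q=2$ and every fixed $t$, we prove that the maximum size has order $4^k$ rather than $2^k$. Secondly, for all fixed $q$ and $t$, we prove that it exceeds any given multiple of $q^k$ for almost all $k$. We also determine the exact maximum for binary linear families with $t=1$, and give an application to cover-free families.
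\end{abstract}

\section{Introduction}

{\it Equidistant} families of finite sets have been studied as weak $\Delta$-systems in extremal set theory, as duals of pairwise balanced designs, and as constant-weight codes with a single distance \cite{deza, df}.

Let $X$ be a finite set and let $\binom{X}{k}$ be the collection of its $k$-element subsets. A family $\cF\subseteq\binom{X}{k}$ is {\it equidistant} if $|F\cap F'|$ is the same for all distinct $F,F'\in\cF$. It is a {\it sunflower} if the set $F\cap F'$ itself is the same for all such pairs. Sunflowers can be arbitrarily large. Answering a question of Erd\H{o}s and Lov\'{a}sz, Deza showed that all other equidistant families are small.

\begin{thm}\label{deza}{\rm(\cite{deza})}
If $\cF\subseteq\binom{X}{k}$ is equidistant and is not a sunflower, then
\[
|\cF|\leq k^2-k+1.
\]
\end{thm}

The lines of a projective plane of order $k-1$ attain this bound.

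Many theorems of this kind have counterparts for subspaces. Shan and Zhou \cite{sz} proved the vector space version of the theorem of Erd\H{o}s, Frankl and F\"{u}redi \cite{eff} on cover-free families, and Feng, Shangguan, Yang and Zhang \cite{fsyz} obtained asymptotic results for covers by more than two members. The extremal families in \cite{sz} come from $q$-Steiner systems, which exist in all large admissible dimensions by a theorem of Keevash, Sah and Sawhney \cite{kss}. Shan and Zhou proposed exploring the connection between cover-free families and subspace codes further. Here we consider the subspace codes with a single distance, for which the right counterpart of Theorem~\ref{deza} has remained unclear. We return to cover-free families in Corollary~\ref{cover}.

All vector spaces below are finite-dimensional over $\F_q$. We write $A\leq B$ when $A$ is a subspace of $B$, and $\left[V\atop k\right]$ for the family of $k$-dimensional subspaces of $V$. A {\it point} is a $1$-dimensional subspace. The number of points in a $j$-dimensional space is
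\[
[j]=\frac{q^j-1}{q-1}.
\]
Let $1\leq t<k$. A family $\cF\subseteq\left[V\atop k\right]$ is {\it $t$-equidistant} if $\dim(F\cap F')=t$ for all distinct $F,F'\in\cF$, and it is a {\it sunflower} if all these intersections coincide. Denote by $e_q(k,t)$ the largest size of a $t$-equidistant family of $k$-dimensional subspaces that is not a sunflower, with no restriction on $\dim V$. Applying Theorem~\ref{deza} to the sets of points of the members gives
\begin{equation}\label{sb}
e_q(k,t)\leq [k]^2-[k]+1.
\end{equation}
This inequality, with a small refinement for $t>1$ (see \cite{df, er}), is known as the {\it sunflower bound}. Its proof ignores the linear structure, and it has been expected to be far from the truth. Etzion and Raviv \cite{er} recorded the following conjecture and attributed it to Deza; see also \cite{gr}.

\begin{conj}\label{conj}
For $1\leq t<k$, we have $e_q(k,t)\leq [k+1]$.
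\end{conj}

Etzion and Raviv used the Pl\"{u}cker embedding to show that $e_q(k,1)\geq[k+1]$. They also found by computer an exception to the conjecture for $(q,k,t)=(2,3,1)$, with $16$ members instead of $15$. The case $k=3$, $t=1$ was studied by Beutelspacher, Eisfeld and M\"{u}ller \cite{bem}, and the largest such families in $\F_2^6$ were classified by Bartoli and Pavese \cite{bp}. The upper bound was improved for families with a large span in \cite{brsv}. For $t=1$ and large $q$, Blokhuis, De Boeck and D'haeseleer \cite{bdd} improved it by a factor of order $q^{1/6}$. For fixed $q$ and $t$, these results leave the order of $e_q(k,t)$ anywhere between $q^k$ and $q^{2k}$. We are not aware of an earlier construction that exceeds $[k+1]$ by an unbounded factor.

Our main theorem determines the order for $q=2$, where it is the sunflower bound that turns out to be correct. It also shows that Conjecture~\ref{conj} cannot be repaired by a constant factor over any finite field.

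\begin{thm}\label{main}
Let $k$ and $t$ be integers with $1\leq t<k$. Then the following hold.
\begin{itemize}
\item[\rm(i)] When $q=2$,
\[
4^{k-t}+2^{k-t}\leq e_2(k,t)<4^k.
\]
In particular, $e_2(k,t)=\Theta(4^k)$ for every fixed $t$.
\item[\rm(ii)] When $q$ is any prime power, $k-t\geq2$, and $\ell$ is the least prime factor of $k-t$,
\[
e_q(k,t)\geq \ell\,[k-t].
\]
In particular, $e_q(k,t)>(k-t)q^{k-t-1}$ if $k-t$ is prime. Moreover, for all fixed $q$, $t$ and $C$, the integers $k$ with $e_q(k,t)>Cq^k$ have natural density $1$.
\end{itemize}
\end{thm}

For $t=1$, the conjecture thus fails over $\F_2$ for every $k\geq3$. It fails over $\F_q$ whenever $k-1$ is a prime larger than $q^2$, since $[k+1]=q^2[k-1]+q+1$.

A standard way to obtain a subspace code is to take the graphs of all maps in a linear space $\cL\leq\Hom(U,W)$, where $\dim U=k$. Such a {\it linear family} is $1$-equidistant exactly when every nonzero map in $\cL$ has rank $k-1$. It is then a sunflower exactly when these maps share their kernel (see Lemma~\ref{graph}). For binary linear families we obtain the exact maximum, and we show that no other field attains the corresponding bound.

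\begin{thm}\label{linear}
Let $\dim U=k\geq3$. Suppose that the nonzero maps in $\cL\leq\Hom(U,W)$ have rank $k-1$ and do not all have the same kernel. Then
\[
\dim\cL\leq 2k-2.
\]
Moreover, equality holds for some $W$ and $\cL$ if and only if $q=2$.
\end{thm}

As in \cite{fsyz, sz}, a member $F$ of a family is {\it covered} by other members $F_1,\ldots,F_r$ if $F=(F\cap F_1)+\cdots+(F\cap F_r)$. A $k$-dimensional member that can be covered at all can be covered by at most $k$ others. The next result deals with the extreme case for {\it intersecting} families, that is, families in which any two members have a common point.

\begin{cor}\label{cover}
Let $k\geq2$. Consider the intersecting families of $k$-dimensional subspaces over $\F_2$ in which every member is covered by $k$ others, but no member is covered by fewer. The maximum size of such a family is at least $4^{k-1}+2^{k-1}$ and less than $4^k$.
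\end{cor}

We first record two operations that change the parameters of an equidistant family and keep its size.

\begin{pro}\label{ops}
For $1\leq t<k$, the following hold.
\begin{itemize}
\item[\rm(i)] $e_q(k+1,t+1)\geq e_q(k,t)$.
\item[\rm(ii)] $e_q(k+1,t)\geq e_q(k,t)$.
\end{itemize}
\end{pro}
\begin{proof}
Let $\cF\subseteq\left[V\atop k\right]$ be $t$-equidistant and not a sunflower.

(i) Take a new $1$-dimensional space $E$ and replace each $F\in\cF$ by $F\oplus E\leq V\oplus E$. Then $(F\oplus E)\cap(F'\oplus E)=(F\cap F')\oplus E$. These intersections have dimension $t+1$ and do not all coincide.

(ii) Take a new $1$-dimensional space $E_F$ for each $F\in\cF$, and replace $F$ by $F\oplus E_F$ in the direct sum of $V$ and all the spaces $E_F$. The pairwise intersections do not change.
\end{proof}

\begin{rmk}\label{red}
By Proposition~\ref{ops},
\begin{equation}\label{mono}
e_q(k,t)\geq e_q(m+1,1)\qquad\text{for } 1\leq m\leq k-t.
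\end{equation}
The upper bound in Theorem~\ref{main}(i) follows from \eqref{sb}. So Theorem~\ref{main} reduces to the construction of large families of $(m+1)$-dimensional subspaces that meet pairwise in exactly one point.
\end{rmk}

\section{Preliminaries}

This section collects the facts about linear maps, finite fields and integers that we need. For $f\in\Hom(U,W)$, let
\[
\Gamma(f)=\{(u,f(u)):u\in U\}\leq U\oplus W
\]
be the graph of $f$. It has the same dimension as $U$.

\begin{lem}\label{graph}
\begin{itemize}
\item[\rm(i)] For $f,g\in\Hom(U,W)$, we have $\dim(\Gamma(f)\cap\Gamma(g))=\dim\ker(f-g)$.
\item[\rm(ii)] For $\cL\leq\Hom(U,W)$, the family $\{\Gamma(f):f\in\cL\}$ is a sunflower if and only if all nonzero maps in $\cL$ have the same kernel.
\end{itemize}
\end{lem}
\begin{proof}
We have $\Gamma(f)\cap\Gamma(g)=\{(u,f(u)):u\in\ker(f-g)\}$, which gives (i). In particular $\Gamma(f)\cap\Gamma(0)=\ker f\oplus\{0\}$, so the kernels of the nonzero maps agree if the family is a sunflower. Conversely, if they all equal $P$, then any two distinct graphs meet in $P\oplus\{0\}$.
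\end{proof}

The next lemma is the key to the binary case. In characteristic $2$, multiplying the equation $\alpha+\beta x=0$ by $x$ produces an equation that is still $\F_2$-linear in $x$. This second equation is redundant when $\beta\neq0$, and it cuts down the solution space when $\beta=0$.

\begin{lem}\label{two}
Let $\K=\F_{2^m}$ and let $\alpha,\beta\in\K$ be not both zero. The pairs $(y,x)\in\F_2\oplus\K$ satisfying
\begin{equation}\label{sys}
\alpha y+\beta x=0,\qquad \alpha x+\beta x^2\in\F_2
\end{equation}
form a $1$-dimensional space over $\F_2$.
\end{lem}
\begin{proof}
Case 1: Suppose $\beta\neq0$. The first condition says that $x=\alpha y/\beta$. For this $x$ and either value of $y\in\F_2$,
\[
\alpha x+\beta x^2=\frac{\alpha^2}{\beta}(y+y^2)=0.
\]
Hence the solutions are $(0,0)$ and $(1,\alpha/\beta)$.

Case 2: Suppose $\beta=0$, so that $\alpha\neq0$. The first condition says that $y=0$, and the second says that $\alpha x\in\F_2$. Hence the solutions are $(0,0)$ and $(0,\alpha^{-1})$.
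\end{proof}

For general $q$ we use the following form of Hilbert's Theorem 90.

\begin{lem}\label{h90}
Let $\K=\F_{q^m}$ and let $H$ be the subgroup of $\K^*$ of order $[m]$. Suppose that $0\leq i<j$, $\gcd(j-i,m)=1$ and $a,b\in H$. Then the solutions $x\in\K$ of $ax^{q^i}=bx^{q^j}$ form a $1$-dimensional space over $\F_q$.
\end{lem}
\begin{proof}
The endomorphism $x\mapsto x^{q^j-q^i}$ of the cyclic group $\K^*$ has a kernel of order
\[
\gcd(q^{j-i}-1,q^m-1)=q-1.
\]
Its image has order $[m]$ and therefore equals $H$. So $x^{q^j-q^i}=a/b$ has exactly $q-1$ solutions in $\K^*$. The original equation is $\F_q$-linear and thus has exactly $q$ solutions.
\end{proof}

The last lemma is needed only for the density statement in Theorem~\ref{main}(ii). We use Mertens' estimate, by which $\prod_{p\leq y}(1-1/p)$ has order $1/\log y$. Here and below, $p$ runs over primes.

\begin{lem}\label{rough}
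Fix $q\geq2$ and $B\geq1$. Call a positive integer $n$ good if there is an integer $j$ with $0\leq j\leq n-2$ such that every prime factor of $n-j$ exceeds $Bq^j$. Then the good integers have natural density $1$.
\end{lem}
\begin{proof}
Fix $z\geq2$, put $M=\prod_{p\leq z}p$, and fix a residue $c$ modulo $M$. Choose $j_0\geq0$ with $j_0\equiv c-1\pmod M$ and $Bq^{j_0}\geq z$. For $i\geq1$, put $j_i=j_0+iM$ and $y_i=Bq^{j_i}$.

Given $s\geq1$, choose $n$ uniformly among the residues modulo $\prod_{p\leq y_s}p$ that are congruent to $c$ modulo $M$. For $1\leq i\leq s$, let $A_i$ be the event that no prime $p\leq y_i$ divides $n-j_i$. Since $n-j_i\equiv1\pmod M$, the Chinese remainder theorem gives
\[
\delta_i:=\Pr(A_i)=\prod_{z<p\leq y_i}\Big(1-\frac1p\Big).
\]
The sequence $(\delta_i)$ is nonincreasing. As $\log y_i=O(i)$, Mertens' estimate shows that $\Delta_s=\delta_1+\cdots+\delta_s$ tends to infinity with $s$.

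Let $i<h\leq s$. A prime $p$ with $z<p\leq y_i$ contributes to $\Pr(A_i\cap A_h)$ the factor $1-1/p$ if $p\mid h-i$, and the factor $1-2/p\leq(1-1/p)^2$ otherwise. Let $D$ be the set of squarefree positive integers coprime to $M$, and let $\varphi$ be Euler's function. Then
\[
\Pr(A_i\cap A_h)\leq\delta_i\delta_h\prod_{p>z,\ p\mid h-i}\Big(1+\frac1{p-1}\Big)
=\delta_i\delta_h\sum_{d\in D,\ d\mid h-i}\frac1{\varphi(d)}.
\]
By monotonicity,
\[
\sum_{i<h\leq s,\ d\mid h-i}\delta_h\leq\frac1d\sum_{i<h\leq s}\delta_h.
\]
Hence the number $Z$ of events $A_i$ that occur satisfies $\mathbb{E}Z=\Delta_s$ and $\mathbb{E}Z^2\leq\Delta_s+C_z\Delta_s^2$, where
\[
C_z=\sum_{d\in D}\frac1{d\varphi(d)}=\prod_{p>z}\Big(1+\frac1{p(p-1)}\Big).
\]
By the Cauchy--Schwarz inequality, $\Pr(Z>0)\geq(C_z+1/\Delta_s)^{-1}$.

Every integer $n\geq j_s+2$ whose residue gives $Z>0$ is good. Letting $s\to\infty$, we see that the good integers have relative lower density at least $1/C_z$ in the class $c$ modulo $M$. This holds for every $c$, so their lower density is at least $1/C_z$. Finally, $C_z\to1$ as $z\to\infty$.
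\end{proof}

\section{Proof of Theorem~\ref{main}}

By Remark~\ref{red}, we need to construct $1$-equidistant families. In both constructions the members are arranged in parallel classes. Two members of different classes meet for the same reason as two non-parallel lines in a plane. A separate device makes two members of the same class meet in one point as well.

\subsection{The binary case}

Let $m\geq1$ and $\K=\F_{2^m}$, regarded as a vector space over $\F_2$. Write $\overline{w}$ for the image of $w\in\K$ in the quotient space $\K/\F_2$. Put
\[
V=\F_2\oplus\K\oplus\K\oplus(\K/\F_2),
\]
a space of dimension $3m$. For $a,b,c\in\K$, define
\begin{align*}
F_{a,b}&=\big\{\big(y,\ x,\ ay+bx,\ \overline{ax+bx^2}\,\big):y\in\F_2,\ x\in\K\big\},\\
G_c&=\big\{\big(y,\ cy,\ z,\ \overline{cz}\,\big):y\in\F_2,\ z\in\K\big\}.
\end{align*}
Since squaring is additive, each of these sets is the image of an injective $\F_2$-linear map defined on $\F_2\oplus\K$. So each is a subspace of dimension $m+1$.

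\begin{pro}\label{binary}
The subspaces $F_{a,b}$ and $G_c$ form a $1$-equidistant family of size $4^m+2^m$. Every member is spanned by its intersections with the other members. In particular, the family is not a sunflower.
\end{pro}
\begin{proof}
There are three kinds of pairs.

Case 1: Consider $F_{a,b}$ and $F_{a',b'}$ with $(a,b)\neq(a',b')$. A vector in either space is determined by its first two coordinates $(y,x)$. The two vectors with these coordinates agree exactly when \eqref{sys} holds with $\alpha=a+a'$ and $\beta=b+b'$. By Lemma~\ref{two}, the intersection is a point.

Case 2: Consider $G_c$ and $G_{c'}$ with $c\neq c'$. Their common vectors correspond to the pairs $(y,z)$ with $(c+c')y=0$ and $(c+c')z\in\F_2$. These pairs are $(0,0)$ and $(0,(c+c')^{-1})$, so the intersection is a point.

Case 3: Consider $F_{a,b}$ and $G_c$. Comparing the second and third coordinates gives $x=cy$ and $z=(a+bc)y$. The fourth coordinates then agree, because $y^2=y$ and so $ax+bx^2=(ac+bc^2)y=cz$. Hence
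\begin{equation}\label{FG}
F_{a,b}\cap G_c=\big\langle\big(1,\ c,\ a+bc,\ \overline{ac+bc^2}\,\big)\big\rangle.
\end{equation}

As $m+1\geq2$, the three cases also show that the $4^m+2^m$ subspaces are distinct. The pairs $(1,w)$ with $w\in\K$ span $\F_2\oplus\K$. Therefore the points \eqref{FG} span $F_{a,b}$ as $c$ varies, and they span $G_c$ as $a$ varies.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem~{\rm\ref{main}(i)}.}}
Take $m=k-t$. By \eqref{mono} and Proposition~\ref{binary}, we have $e_2(k,t)\geq4^m+2^m$. By \eqref{sb}, we have $e_2(k,t)\leq(2^k-1)^2<4^k$.
\qed

\begin{rmk}
Geometrically, we have mapped the affine plane $\K^2$ into $V$ by the Veronese-type map
\[
(x,z)\mapsto(1,x,z,\overline{xz}).
\]
The space $F_{a,b}$ is spanned by the image of the line $z=a+bx$, and $G_c$ by the image of the line $x=c$. Without the last coordinate, the spans of two parallel lines would meet in dimension $m$. With the last coordinate taken in $\K$, they would meet trivially. Passing to $\K/\F_2$ leaves exactly one common point. The maps $x\mapsto ax+bx^2$ that appear here form one of the rank-metric codes of Delsarte \cite{del} and Gabidulin \cite{gab}.
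\end{rmk}

\noindent\emph{\textbf{Proof of Corollary~{\rm\ref{cover}}.}}
In the family of Proposition~\ref{binary} with $m=k-1$, every member is spanned by its intersections, and these are points. So $k$ other members are necessary and sufficient to cover it. This gives the lower bound.

Conversely, let $\cF$ be any nonempty family as in the corollary. Suppose that $\dim(F\cap F')\geq2$ for some distinct $F,F'\in\cF$. Since $F$ is spanned by its intersections, we can add at most $k-2$ further members to $F'$, each increasing the dimension of the sum, and obtain a cover of $F$ by at most $k-1$ members. This is excluded, so $\cF$ is $1$-equidistant. It is not a sunflower, since its intersections span each member. The upper bound now follows from \eqref{sb}.
\qed

\subsection{The case of an arbitrary field}

Let $m\geq2$, let $\ell$ be the least prime factor of $m$, and let $\K=\F_{q^m}$. Let $H$ be the subgroup of $\K^*$ of order $[m]$. Take an $\F_q$-space $E$ with basis $u_0,\ldots,u_{\ell-1}$, and put $V=\K\oplus\K\oplus E$. For $0\leq i<\ell$ and $a\in H$, define
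\[
A_{i,a}=\big\{\big(x,\ ax^{q^i},\ yu_i\big):x\in\K,\ y\in\F_q\big\}.
\]
This is an $\F_q$-subspace of dimension $m+1$. The graphs of the maps $x\mapsto ax^{q^i}$ are the subspaces used by Andr\'{e} \cite{andre} to construct translation planes. A plane uses one exponent $i$ for each coset of $H$. Here we use $\ell$ exponents on the same coset, and give each exponent its own extra vector.

\begin{pro}\label{general}
The subspaces $A_{i,a}$ form a $1$-equidistant family of size $\ell\,[m]$, which is not a sunflower.
\end{pro}
\begin{proof}
Case 1: Consider $A_{i,a}$ and $A_{i,b}$ with $a\neq b$. A common vector satisfies $(a-b)x^{q^i}=0$, so $x=0$. Hence the intersection is the point $\langle(0,0,u_i)\rangle$.

Case 2: Consider $A_{i,a}$ and $A_{j,b}$ with $i<j$. A common vector has third coordinate zero, because $u_i$ and $u_j$ are independent. Thus the common vectors correspond to the solutions of $ax^{q^i}=bx^{q^j}$. Since $0<j-i<\ell$, we have $\gcd(j-i,m)=1$. By Lemma~\ref{h90}, the intersection is a point.

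So the subspaces are distinct and form a $1$-equidistant family. As $\ell\geq2$ and $|H|\geq2$, Case 1 with $i=0$ and with $i=1$ gives two different intersections.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem~{\rm\ref{main}(ii)}.}}
Taking $m=k-t$ in \eqref{mono} and Proposition~\ref{general} gives $e_q(k,t)\geq\ell\,[k-t]>\ell q^{k-t-1}$.

For the last assertion we may assume that $C\geq1$. Apply Lemma~\ref{rough} with $B=Cq^{t+1}$. For all $k$ outside a set of density zero, there is $j\geq0$ such that $m=k-t-j$ is at least $2$ and its least prime factor exceeds $Bq^j$. By \eqref{mono} and Proposition~\ref{general},
\[
e_q(k,t)>Bq^j\,[m]>Bq^{j+m-1}=Bq^{k-t-1}=Cq^k.
\]
This completes the proof of Theorem~\ref{main}.
\qed

\section{Proof of Theorem~\ref{linear}}

In this section we put $m=k-1\geq2$. Given $\cL$ as in Theorem~\ref{linear} and a point $P\leq U$, define
\[
\cL_P=\{f\in\cL:f(P)=\{0\}\}.
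\]
Each nonzero $f\in\cL$ lies in exactly one of these subspaces, namely the one with $P=\ker f$. Hence distinct spaces $\cL_P$ meet trivially, and
\begin{equation}\label{part}
|\cL|-1=\sum_{P\in\left[U\atop 1\right]}\big(|\cL_P|-1\big).
\end{equation}

\subsection{The inequality}

\begin{lem}\label{fibre}
For every point $P\leq U$, we have $\dim\cL_P\leq m$.
\end{lem}
\begin{proof}
Since the kernels are not all equal, there is $g\in\cL\setminus\cL_P$. For each $f\in\cL_P$, the kernel of $g+f$ is a point other than $P$. If $f,f'\in\cL_P$ give the same point $P'$, then $f-f'$ vanishes on the $2$-dimensional space $P+P'$, and so $f=f'$. Therefore $|\cL_P|\leq[m+1]-1<q^{m+1}$.
\end{proof}

\noindent\emph{\textbf{Proof of the inequality in Theorem~{\rm\ref{linear}}.}}
By \eqref{part} and Lemma~\ref{fibre},
\[
|\cL|-1\leq[m+1](q^m-1)<q^{2m+1}-1.
\]
Hence $\dim\cL\leq2m=2k-2$.
\qed

\subsection{When equality is attained}

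\begin{pro}\label{eq2}
For $q=2$, the bound in Theorem~\ref{linear} is attained.
\end{pro}
\begin{proof}
Let $\K=\F_{2^m}$, $U=\F_2\oplus\K$ and $W=\K\oplus(\K/\F_2)$. The map
\[
f_{a,b}(y,x)=\big(ay+bx,\ \overline{ax+bx^2}\,\big)
\]
belongs to $\Hom(U,W)$ and depends linearly on $(a,b)\in\K^2$. By Lemma~\ref{two}, it has rank $m$ whenever $(a,b)\neq(0,0)$. So these maps form a space of dimension $2m$. The kernels of $f_{0,1}$ and $f_{1,0}$ are spanned by $(1,0)$ and $(0,1)$, respectively, and hence differ.
\end{proof}

\begin{rmk}
Proposition~\ref{eq2} gives a $2m$-dimensional space of binary $(m+1)\times(2m-1)$ matrices whose nonzero elements all have rank $m$. The dimension is larger than both sides of the matrices. For $m=2$ these are the parameters of an example of Beasley \cite{bea}. See \cite{dgms} for more on spaces of constant rank over finite fields.
\end{rmk}

Now suppose that $q\geq3$ and $\dim\cL=2m$. Let $S$ be the set of points $P\leq U$ with $\dim\cL_P=m$. For $P=\langle x\rangle\in S$, define the subspaces
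\[
W_P=\{f(x):f\in\cL\},\qquad U_P=\{u\in U:f(u)\in W_P\text{ for all }f\in\cL\}.
\]
Then $\dim W_P=\dim\cL-\dim\cL_P=m$ and $P\leq U_P$.

\begin{lem}\label{struct}
For $P\in S$, the following hold.
\begin{itemize}
\item[\rm(i)] $U_P\neq U$.
\item[\rm(ii)] If $P'\in S$ and $P'\leq U_P$, then $U_{P'}=U_P$.
\item[\rm(iii)] If $\dim U_P=d$, then at most $[m]-[d-1]$ points of $S$ lie outside $U_P$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $U_P=U$, then every nonzero $f\in\cL$ maps $U$ onto $W_P$. For a fixed nonzero linear functional $\lambda$ on $W_P$, the linear map $f\mapsto\lambda\circ f$ from $\cL$ to the dual of $U$ is then injective. This gives $2m\leq m+1$, contrary to $m\geq2$.

(ii) We have $W_{P'}\leq W_P$, and both spaces have dimension $m$. So they are equal, and hence $U_{P'}=U_P$.

(iii) Suppose that a $2$-dimensional subspace through $P$ contains two further points $P',P''\in S$. Choose vectors with $P=\langle x\rangle$, $P'=\langle x'\rangle$ and $P''=\langle x+x'\rangle$. By dimension, $\cL=\cL_{P'}\oplus\cL_{P''}$. Writing $f\in\cL$ accordingly as $f'+f''$, we get
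\[
f(x')=f''(x')=-f''(x)\in W_P.
\]
Thus $x'\in U_P$, and the $2$-dimensional subspace lies in $U_P$. There are $[m]-[d-1]$ subspaces of dimension $2$ through $P$ that do not lie in $U_P$, and we have shown that each contains at most one point of $S\setminus\{P\}$.
\end{proof}

\noindent\emph{\textbf{Proof of the equality statement in Theorem~{\rm\ref{linear}}.}}
In view of Proposition~\ref{eq2}, it remains to derive a contradiction from $q\geq3$ and $\dim\cL=2m$. By \eqref{part} and Lemma~\ref{fibre},
\[
q^{m-1}(q-1)[m+1]\leq q^{2m}-1\leq|S|\,q^{m-1}(q-1)+[m+1](q^{m-1}-1).
\]
Consequently,
\begin{equation}\label{Sbig}
|S|>\frac{q-2}{q-1}\,[m+1]\geq\frac12\,q^{m-1}(q+1)\geq2q^{m-1}.
\end{equation}
Note also that $[m]<\frac32q^{m-1}$.

Case 1: Suppose that $d=\dim U_P\leq m-1$ for some $P\in S$. By Lemma~\ref{struct}(iii),
\[
|S|\leq[d]+[m]-[d-1]=[m]+q^{d-1}<\Big(\frac32+\frac13\Big)q^{m-1},
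\]
which contradicts \eqref{Sbig}.

Case 2: Otherwise, $\dim U_P=m$ for all $P\in S$ by Lemma~\ref{struct}(i). Fix $P\in S$. Since $|S|>[m]$, some $P'\in S$ lies outside $U_P$. Then $U_P\neq U_{P'}$, so $U_P\cap U_{P'}$ has dimension $m-1$. By Lemma~\ref{struct}(ii), this intersection contains no point of $S$. Hence at most $[m]-[m-1]=q^{m-1}$ points of $S$ lie in $U_P$. By Lemma~\ref{struct}(iii), at most $q^{m-1}$ lie outside $U_P$. Again \eqref{Sbig} is contradicted.
\qed

\section{Concluding remarks}

We have studied how large an equidistant family of subspaces can be without being a sunflower. Over $\F_2$, an embedding of the affine plane of order $2^{k-1}$ shows that the sunflower bound is sharp up to a factor of $4$ when $t=1$, and up to a constant factor for every fixed $t$. So the largest known examples come from finite planes, as they do for sets. Over every finite field, the use of several field automorphisms at once gives families that exceed the bound of Conjecture~\ref{conj} by an unbounded factor.

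Three questions are left open. For $q=2$, we do not know whether $e_2(k,1)=(1+o(1))4^{k-1}$. By Theorem~\ref{linear}, a family that is substantially larger than ours cannot be linear. For fixed $q\geq3$, our lower bound has order at most $kq^k$, while the known upper bounds have order $q^{2k}$. It would be interesting to decide whether $e_q(k,1)=q^{(1+o(1))k}$. Finally, Theorem~\ref{main}(ii) contradicts the conjecture only when $k$ is large compared with $q$. The conjectured bound may still hold when $k$ is fixed and $q$ is sufficiently large.

\end{document}
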